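\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Var{\mathrm{Var}}
\def\eps{\varepsilon}
\def\dIP{d^{\mathrm{IP}}}
\def\dRW{d^{\mathrm{RW}}}
\def\trel{t_{\mathrm{rel}}}
\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}
\def\cQ{\mathcal{Q}}
\def\st{\mathrm{start}}
\def\en{\mathrm{end}}

\title{The interchange process can mix more slowly\\ than independent particles,\\ and neither cutoff implies the other}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the interchange process on a weighted graph with independent random walks, one started from each vertex. The two processes have the same spectral gap, and Hermon and Pymar suggested that the first is never further from equilibrium than the second. We disprove this: there are graphs on which both have cutoff, but the interchange process mixes later by a constant factor. We also show that either process can have cutoff while the other does not, although the product condition holds.

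The delay comes from a pair of cards that reveals the starting order at a time when single cards do not. In the opposite direction we prove a comparison that is valid on every weighted graph.
\end{abstract}

\section{Introduction}

Let $G=(V,c)$ be a finite connected weighted graph on $n$ vertices. In the {\bf interchange process} on $G$, every vertex holds a card, each edge $xy$ rings at rate $c(x,y)$, and a ring swaps the cards at its two ends. We write $\sigma_t(x)$ for the position at time $t$ of the card that started at $x$. A single card performs a random walk, with kernel $p_t(x,y)$. The natural system to compare with consists of $n$ {\bf independent particles} performing this walk, one started from each vertex. Let $\dIP(t)$ and $\dRW(t)$ be the total variation distances of the two systems from equilibrium.

Caputo, Liggett and Richthammer \cite{CLR} proved Aldous' conjecture that the two systems have the same relaxation time $\trel$. Their mixing times also agree to first order in the classical examples: the complete graph \cite{DS}, the path \cite{Lac}, the cycle \cite{Def}, and dumbbell graphs with both cliques large \cite{PP}. For general graphs, Oliveira \cite{Oli} conjectured an upper bound in terms of independent particles, up to a constant factor; see \cite{HP,AK,HP2,Alon} for progress. For the exclusion process, Hermon, Kozma and Salez \cite{HKS} recently obtained cutoff at the independent-particle time on a large class of graphs. As a possible strengthening of Aldous' conjecture, Hermon and Pymar \cite[Section 1.5]{HP} proposed that $k$ cards are always at least as close to equilibrium as $k$ independent particles started from the same vertices. For the whole deck, this reads
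\begin{equation}\label{e.HP}
\dIP(t)\leq \dRW(t)\qquad\text{for all }t\geq 0.
\end{equation}

Patk\'o and Pete \cite{PP} asked when exactly the interchange process has {\bf cutoff}. For simple graphs they conjectured that the {\bf product condition} $\trel\ll t_{\mathrm{mix}}$ is the criterion. The examples above suggest another answer, that cutoff holds precisely when it holds for independent particles. This would reduce the problem to a computation with $p_t$. We show that on weighted graphs both implications fail, and so does (\ref{e.HP}).

\begin{theo}[{\bf Interchange versus independent particles}]\label{t.main}
There are constants $T,\kappa>0$ and three sequences of weighted graphs, all with $\trel=O(1/\log n)$ and mixing times of order one, that behave as follows.
\begin{enumerate}
\item[i)] Independent particles have cutoff at time $T$, and the interchange process has cutoff at time $T+\kappa$. In particular,
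$$\dIP(t)\to 1\quad\text{and}\quad \dRW(t)\to 0\qquad\text{for every }t\in(T,T+\kappa).$$
\item[ii)] Independent particles have cutoff, but the interchange process does not.
\item[iii)] The interchange process has cutoff, but independent particles do not.
\end{enumerate}
\end{theo}

By part i), inequality (\ref{e.HP}) cannot be repaired by a small change. There is no bound $\dIP(t)\leq f(\dRW((1-a)t))$ for a sufficiently small constant $a>0$ and a function $f$ that tends to $0$ at $0$. It is the reverse comparison that holds in such a weak form, and with no change of time.

\begin{propo}\label{p.easy}
On every weighted graph, $\dIP(t)\geq \dRW(t)^2/5$ for all $t\geq0$.
\end{propo}

We should be clear about what is not proved here. Our ratio $1+\kappa/T$ is extremely close to $1$, and says nothing against a comparison up to a constant factor. Oliveira's question on the constant $1$ \cite[Section 10]{Oli} allows several independent particles to start at the same vertex, and we do not answer it. Finally, our graphs are weighted. Part ii) shows that the product condition criterion of \cite{PP} does not extend to weighted graphs, but we do not settle it for simple graphs. Our mechanism needs vertices of polynomial degree, which suggests the following.

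\begin{conj}
On connected graphs with unit weights and bounded degrees, the interchange process has cutoff if and only if independent particles do, and the two cutoff times then agree.
\end{conj}

\noindent{\bf Sketch of the construction.} The graph has $n\approx 2^{100m}$ vertices, and we measure a set of size $2^{hm}$ by its exponent $h$. Almost all vertices lie in one clique, the hub. Attached to it are long branches $U$, $W$ and $P_1,\dots,P_M$, where $M$ has a small exponent $\theta$. Along a branch, a card drifts towards the hub through larger and larger layers, at an essentially deterministic speed. The far ends of the branches are joined by a small gate.

Consider a card that comes from $U$, enters the gate at a suitable moment, and is swapped there with a card that comes from $P_j$. The second card then leaves towards $W$. We call this a {\bf relay}. At time $T$, the origins and destinations of the two cards lie in sets with roughly the following exponents:
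$$
\text{first card: } 60-\theta\ \longrightarrow\ 40,\qquad\qquad \text{second card: } 70\ \longrightarrow\ 30-\theta.
$$
An observer does not know $j$, which costs another $\theta$. So each card alone has total exponent $100$, and from time $T$ on a uniform permutation contains many such cards. But the two cards \emph{share} the index $j$. The pair has total exponent $200-\theta$, and a uniform permutation is unlikely to contain it.

A card that crosses from $U$ to $W$ on its own would be visible by itself. We therefore make the gate a leaky path of length $\ell\to\infty$. A relay can happen at any of its vertices, so relays are $\ell$ times as frequent as direct crossings. The three parts of Theorem~\ref{t.main} come from three choices of the crossing rate.

Several ingredients have precedents. Branches with concentrated passage times appear in Aldous' example \cite[Chapter 18]{LPW} and in \cite{LS}. Expressing a kernel through the sum of two hitting times of a hub is an idea of Hermon, Lacoin and Peres \cite{HLP}. Lacoin \cite{LacProd} used a rare slow route to destroy cutoff in a product chain. To our knowledge, the relay is new.
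\medskip

\noindent{\bf Organization of paper.} Section~\ref{s.prelim} contains the definitions, the proof of Proposition~\ref{p.easy}, and the construction. In Section~\ref{s.redu} we locate the cards that avoid the hub. Section~\ref{s.RW} treats independent particles. Section~\ref{s.IP} treats the interchange process and completes the proof of Theorem~\ref{t.main}.

\section{Preliminaries}\label{s.prelim}

\subsection{Mixing time definitions}

We write $\|\cdot\|$ for total variation distance. Thus $\dIP(t)$ is the distance between the law of $\sigma_t$ and the uniform measure on permutations of $V$, while $\dRW(t)$ is the distance between $\bigotimes_{x}p_t(x,\cdot)$ and the uniform measure on $V^V$. Both are non-increasing in $t$.

For such a distance $d$, let $t_{\mathrm{mix}}(\eps)=\inf\{t: d(t)\leq\eps\}$. A sequence of chains has cutoff if $t_{\mathrm{mix}}(\eps)/t_{\mathrm{mix}}(1-\eps)\to1$ for all $\eps\in(0,1)$. It has {\bf cutoff at time $T$} if $d(t)\to1$ for $t<T$ and $d(t)\to0$ for $t>T$. We write whp for ``with probability tending to $1$''.

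The Hellinger distance dominates total variation, and its square is subadditive over products. Hence
\begin{equation}\label{e.Hell}
\dRW(t)^2\leq\sum_{x,y}\Big(\sqrt{p_t(x,y)}-\sqrt{1/n}\Big)^2 .
\end{equation}

\subsection{The easy direction}

\begin{proof}[Proof of Proposition~\ref{p.easy}]
Put
$$g_x(y)=\frac{p_t(x,y)-1/n}{p_t(x,y)+1/n},\qquad \Delta=\sum_{x,y}\big(p_t(x,y)+1/n\big)\,g_x(y)^2 .$$
By (\ref{e.Hell}), $\dRW(t)^2\leq\Delta$. Let $F=\sum_x g_x(\sigma_t(x))$, and let $F'$ be the same statistic of a uniform permutation. Then $\E F-\E F'=\Delta$, and Hoeffding's variance formula \cite{Hoe} gives $\Var F'\leq\frac{2}{n}\sum_{x,y}g_x(y)^2$.

Next, $F$ is the final value of a sum of $n$ martingales $(p_{t-s}g_x)(\sigma_s(x))$, $0\leq s\leq t$. At most two of them jump at any moment. Comparing quadratic variations,
$$\Var F\leq 2\sum_x\Var\, g_x(\sigma_t(x))\leq 2\sum_{x,y}p_t(x,y)g_x(y)^2 .$$
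So $\Var F+\Var F'\leq2\Delta$. Couple $F$ and $F'$ so that they differ with probability at most $\dIP(t)$. By Cauchy--Schwarz,
$$\Delta^2\leq \dIP(t)\,\E(F-F')^2\leq \dIP(t)\,(\Delta^2+4\Delta).$$
Thus $\dIP(t)\geq\Delta/(\Delta+4)\geq\dRW(t)^2/5$.
\end{proof}

\subsection{The graphs}

Fix the constants
$$
\beta=10^{-3},\quad \delta=10^{-4},\quad D=10^6,\quad \theta=\frac{\delta}{e^{D/\beta}-1},\quad \kappa=\frac{\theta}{20},\quad T=2D+12 .
$$
The graphs are indexed by a large integer $m$, and all limits are taken as $m\to\infty$. Let
$$N=2^{100m},\qquad M=\lceil 2^{\theta m}\rceil,\qquad R=m^{3/2},\qquad \ell=\lfloor\log\log m\rfloor.$$
There is one free parameter $\eta=\eta(m)\in[\ell^{-2},1]$. Define $\rho=m^{3/4+o(1)}$ by
\begin{equation}\label{e.eta}
\rho^2\,\ell^{-2(\ell-1)}/R=\eta .
\end{equation}

The vertices are divided into {\bf classes}: the {\bf hub} $H$, of size $N$; the {\bf gate} vertices $g_1,\dots,g_\ell$, each a class by itself; and the {\bf layers} of $M+2$ {\bf branches} $U,W,P_1,\dots,P_M$. A branch is a sequence of layers, and each layer $I$ has a {\bf speed} $v(I)$.
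\begin{itemize}
\item A branch begins with a {\bf funnel}. This has one layer of size $2^j$ and speed $(j+\theta m)/\beta$ for each integer $j\in[0,\delta m]$. The single vertex with $j=0$ is the {\bf root}. We denote the roots by $u,w,p_1,\dots,p_M$.
\item It continues with a {\bf ramp}. This has one layer of size $2^j$ and speed $rm$ for each integer $j\in[hm,(h+rL)m]$, where:
\end{itemize}
\begin{center}
\begin{tabular}{c|ccc}
type & $h$ & $r$ & $L$\\ \hline
$U$ & $51-\theta$ & $1$ & $9$\\
$W$ & $27+4\kappa-\theta$ & $1$ & $3+\kappa$\\
$P$ & $25$ & $5$ & $10$
\end{tabular}
\end{center}
Note that $n-N\leq 2^{76m}$. There are three kinds of edges.
\begin{itemize}
\item Each layer $I$ is completely joined to the next layer $I^+$, by edges of weight $2v(I)/|I^+|$. For the last layer of a branch, $I^+=H$.
\item The {\bf gate edges} are $ug_1$ and $g_\ell w$, of weight $\rho$; the edges $g_ig_{i+1}$, of weight $R/\ell^2$; and the {\bf leaks} $g_ip_j$ for all $i,j$, of weight $R/M$.
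\item Each class is a clique, with edges of a large weight $\Lambda$.
\end{itemize}
So a card moves from $I$ to $I^+$ at rate $2v(I)$. It moves from $I^+$ to $I$ at rate $v(I)$, except at the two ends of a ramp, where this rate is exponentially small in $m$.

Between any two classes all weights are equal. Hence the classes occupied by the cards form a Markov chain whose law does not depend on $\Lambda$. In the {\bf refreshed} interchange process, we permute each class uniformly at time $0$ and after every ring between classes. This does not change that chain.

For fixed $m$, the law of $\sigma_t$ tends to its refreshed version as $\Lambda\to\infty$, uniformly in $t\in[1,T+1]$. Indeed, in a short interval before $t$ it is unlikely that an edge between classes rings, while for large $\Lambda$ the cliques mix in that interval. The same holds for independent particles, where refreshing makes each particle uniform in its class. We choose $\Lambda\geq m$ so large that both errors are at most $1/m$, and \emph{work with the refreshed processes from now on}.

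Let $X$ be the class of a single card, and let $\tau$ be its hitting time of $H$. The {\bf clock} $\phi(I)$ of a layer is the sum of $1/v$ over the earlier layers of its branch, and $\phi=0$ on the gate. By the choice of $\theta$, a whole funnel contributes $D+o(1)$. Each ramp layer therefore has a {\bf height} $y(I)\in[0,L]$ with
\begin{equation}\label{e.height}
|I|=2^{(h+r\,y(I))m},\qquad \phi(I)=D+y(I)+o(1).
\end{equation}

We will often use the following {\bf flux formula}, a consequence of reversibility. The expected number of jumps of cards from $I$ to $I'$ per unit time is the total weight of the edges between $I$ and $I'$. Given such a jump, the past of the card, read backwards, and its future are independent copies of $X$, started from $I$ and $I'$. Expected numbers of trajectories are the same for cards and for independent particles.

\section{Reduction to the stragglers}\label{s.redu}

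A card or particle is a {\bf straggler} if it avoids the hub during $[0,t]$. Let $S(t)$ be the expected number of stragglers. In this section we find out where they start and end.

\subsection{Motion along a branch}

\begin{lemma}\label{l.speed}
Let $X$ start from a root.
\begin{itemize}
\item[(a)] The probability that it uses a gate edge before $\tau$ is $o(1)$. It is at most $M^{-1/2}$ if the root is some $p_j$.
\item[(b)] Uniformly for $y$ in a compact subset of $(0,L)$, whp $X$ stays in its branch until time $D+y$, and is then in a ramp layer of height $y+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Stop $X$ when it leaves the branch. In every layer, the rate towards the hub is at least twice the opposite rate. So each visit to a layer is the last one with probability at least $1/3$, and the expected total time in any layer is $O(1/m)$. The gate edges have total weight $\rho$ at $u$ and at $w$, and $\ell R/M$ at $p_j$. This gives (a).

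Extend $\phi$ to $H$ as if $H$ were the next layer. The drift of $\phi(X)$ is exactly $2-1=1$, except at the root and the first ramp layer, where it lies in $[1,2]$. The jumps have size $O(1/m)$ and occur at rate $O(m)$. By Doob's inequality, $\phi(X_s)-s\to0$ in probability, uniformly until $X$ is stopped or $s=T$. Now (b) follows from (a) and (\ref{e.height}).
\end{proof}

We also need to know that lingering is very unlikely. For a layer $Z$, let $Z^\uparrow$ consist of $Z$ and the later layers of its branch, and put $K_Z=\sum_{I\in Z^\uparrow}v(I)^{-2}$. A ramp contributes at most $10/m$ to this sum. For the funnel layer $Z$ of size $2^j$, we get
\begin{equation}\label{e.K}
K_Z\leq \frac{2\beta^2}{j+\theta m}+\frac{10}{m}.
\end{equation}

\begin{lemma}\label{l.linger}
\begin{itemize}
\item[(a)] Suppose that $1\leq\lambda\leq v/100$ on $Z^\uparrow$. From any start in $Z^\uparrow$, and for any $I\in Z^\uparrow$,
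$$\P\big(X\text{ stays in }Z^\uparrow\text{ on }[0,s],\ X_s=I\big)\leq \exp\big(-\lambda(s-\phi(I)+\phi(Z))+3\lambda^2K_Z\big).$$
\item[(b)] Fix $\eps\in(0,1]$. From a root or a gate vertex, and for all $s\geq0$,
$$\P\big(\tau>s,\ \phi(X_s)\leq s-\eps\big)\leq 2e^{-\eps^2\theta m/2}.$$
\item[(c)] $\trel\leq 1/(\theta m)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $a(I)=\lambda/v(I)+3\lambda^2/v(I)^2$. Define $\psi$ on $Z^\uparrow$ by $\psi(Z)=1$ and $\psi(I^+)=e^{-a(I)}\psi(I)$. Let $\cQ$ be the generator of $X$ killed on leaving $Z^\uparrow$.

Take a layer with parameters $v,a$ whose predecessor is in $Z^\uparrow$, has half its size, and has parameters $v',a'$. Then $0.99v\leq v'\leq v$. With $\xi=\lambda/v\leq 0.01$, Taylor expansion gives
$$
\frac{\cQ\psi}{\psi}\leq 2v(e^{-a}-1)+v'(e^{a'}-1)\leq(-2\lambda-4\lambda\xi)+(\lambda+4\lambda\xi)=-\lambda .
$$
At $Z$ the second term is absent, and at the first ramp layer it is at most $o(1)$. Hence $\cQ\psi\leq-\lambda\psi$ everywhere, and $e^{\lambda s}\psi(X_s)$ is a supermartingale for the killed walk. Markov's inequality gives (a).

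(b) Take $\lambda=\eps\theta m$. Define $\psi$ as above in every branch, with $Z$ the root, and put $\psi=2$ on the gate. Now kill $X$ only at $H$. At a gate vertex, $\cQ\psi\leq-R\leq-\lambda\psi$. At a root, $\cQ\psi\leq-2\lambda+\rho+\ell R/M\leq-\lambda$. Thus $\E[\psi(X_s);\tau>s]\leq2e^{-\lambda s}$. By (\ref{e.K}), $3\lambda K_Z\leq\eps/4$, so $\psi\geq e^{-\lambda(\phi+\eps/4)}$. Apply Markov's inequality again.

(c) For $\eps=1$, the positive function $\psi$ from (b) shows that all eigenvalues of $-\cQ$ are at least $\theta m$. We have killed the chain $X$ at a single state, so by interlacing its spectral gap is at least $\theta m$. The other eigenfunctions of the walk on $G$ have mean zero on each class, and their eigenvalues are at least $\Lambda$.
\end{proof}

\subsection{Crossing the gate}

\begin{lemma}\label{l.gate}
From $g_i$, the probability of hitting $w$ before $H$ is at most $(\rho/R)\,\ell^{-2(\ell-i)}$. The probability of hitting $u$ before $H$ is at most $(\rho/R)\,\ell^{-2(i-1)}$.
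\end{lemma}

\begin{proof}
Let $f_i$ be the first probability. The corresponding probability is at most $f_1$ from $u$, and at most $M^{-1/2}$ from $p_j$, by Lemma~\ref{l.speed}(a). Set $f_0=0$ and $f_{\ell+1}=\ell^2\rho/R$. Conditioning on the first jump,
$$(1+\ell^{-2})f_i\leq M^{-1/2}+\ell^{-2}(f_{i-1}+f_{i+1}),\qquad 1\leq i\leq\ell .$$
The numbers $k_i=(\rho/R)\ell^{-2(\ell-i)}$ are at least $1/m$, so they satisfy the reverse inequality. Also $k_0\geq f_0$ and $k_{\ell+1}=f_{\ell+1}$. Looking at the maximum of $f_i-k_i$ gives $f\leq k$. The second bound is symmetric.
\end{proof}

\subsection{Where the stragglers are}

A family of trajectories is {\bf negligible} if the expected number of cards that follow one of them tends to $0$. We write $\st$ and $\en$ for the classes of a card at times $0$ and $t$.

\begin{lemma}\label{l.timing}
Fix $t\geq T$ and $\eps\in(0,1]$. Outside a negligible family, the following hold.
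\begin{itemize}
\item[(a)] A straggler that uses no gate edge has $\phi(\st)+\phi(\en)>t-1/2$.
\item[(b)] Suppose that a straggler crosses a gate edge at time $s$. Then $\phi(\st)>s-\eps$ and $\phi(\en)>t-s-\eps$.
\end{itemize}
Moreover,
\begin{equation}\label{e.S}
S(T/100)\leq 2^m,\qquad S(T+10)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
The expected number of crossings of gate edges is at most $m^2$. So (b) follows from the flux formula and Lemma~\ref{l.linger}(b).

Apply Lemma~\ref{l.linger}(a) with $Z$ the first layer of a ramp and $\lambda=m/100$. The expected number of cards that stay in a ramp throughout $[0,T/100]$ is at most
$$n\cdot O(m)\cdot\exp\big(-\tfrac{m}{100}(T/100-11)\big)\to0 .$$
By the flux formula, the expected number of cards that visit a funnel or the gate by time $T/100$ is at most $2^{(\delta+\theta)m}m^{O(1)}$. This gives the first bound in (\ref{e.S}).

For (a), we may ignore cards that never leave a gate vertex or a ramp. It remains to consider a straggler that stays in one branch, and whose earliest visited layer $Z$ is in the funnel. Say that $|Z|=2^j$, and take $\lambda=8(j+\theta m)$. This is allowed in Lemma~\ref{l.linger}(a), and $3\lambda K_Z\leq1/10$ by (\ref{e.K}).

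The straggler either starts in $Z$ or enters it from $Z^+$. In the second case, apply Lemma~\ref{l.linger}(a) both to its past and to its future. In total, the expected number of these stragglers with $\st=I$ and $\en=I'$ is at most
$$|Z|\,\big(1+2t\,v(Z)\big)\exp\big(-\lambda\,(t-\phi(I)-\phi(I')-1/5)\big).$$
Now sum over the pairs with $\phi(I)+\phi(I')\leq t-1/2$, over $j$, and over the branches. The result is at most
$$m^{O(1)}\sum_j2^{j+\theta m}e^{-2.4(j+\theta m)}\to0 .$$
This proves (a).

Finally, $\phi\leq D+10+o(1)$ outside the hub. For $t=T+10$ and $\eps=1/4$, no straggler can then satisfy the conclusion of (a) or (b). Hence $S(T+10)\to0$.
\end{proof}

For the rest of this section and in both upper bounds, we fix $t\in(T,T+1)$ and $0<\eps<(t-T)/3$. If $t>T+\kappa$, we also require $\eps<(t-T-\kappa)/3$.

\begin{propo}\label{p.kinds}
Outside a negligible family, each straggler starts and ends in ramp layers $I,I'$, and is of one of the following kinds.
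\begin{itemize}
\item[{\bf (A)}] Both layers have type $U$, or both have type $P$, and $|I||I'|\geq2^{107m}$.
\item[{\bf (B)}] One layer has type $P$, the other has type $U$ or $W$, and $M|I||I'|\geq2^{(100+5\eps)m}$.
\item[{\bf (C)}] One layer has type $U$ and the other has type $W$.
\end{itemize}
The expected numbers of stragglers of these kinds are at most $2^m$, $m^2$ and $2\eta t$. If $t>T+\kappa$, then kind (C) is negligible.
\end{propo}

\begin{proof}
By Lemma~\ref{l.timing}, we may assume that $\phi(\st)+\phi(\en)>T-1/2$. Hence both ends lie in ramps, and their heights satisfy $y+y'\geq11.4$. This excludes two ends of type $W$. If both ends have type $U$, or both have type $P$, it gives the size bound in (A), by (\ref{e.height}).

If the types differ, the straggler has crossed a gate edge. So $y+y'\geq12+\eps$, by Lemma~\ref{l.timing}(b). Suppose that the end of height $y'$ has type $P$. If the other end has type $U$, then $y\leq 9$ and
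$$\tfrac1m\log_2(M|I||I'|)\geq76+5(y+y')-4y\geq100+5\eps .$$
If the other end has type $W$, then $y\leq3+\kappa$ and
$$\tfrac1m\log_2(M|I||I'|)\geq52+4\kappa+5(y+y')-4y\geq100+5\eps .$$

The first two counts follow from (\ref{e.S}) and from the number of gate crossings. A straggler from $U$ to $W$ jumps from $u$ to $g_1$ and then hits $w$ before $H$. By Lemma~\ref{l.gate} and (\ref{e.eta}), the expected number of these is at most $\eta t$, and the same holds from $W$ to $U$. Finally, if $t>T+\kappa$, then Lemma~\ref{l.timing}(b) gives $y+y'>12+\kappa$, which is impossible for kind (C).
\end{proof}

\section{Mixing of independent particles}\label{s.RW}

\subsection{The lower bounds}

For $t\in(T,T+\kappa)$, fix a non-degenerate closed interval
\begin{equation}\label{e.J}
J\subset(t-2D-3-\kappa,\ 9).
\end{equation}
If $y\in J$ and $s=D+y$, then $t-s=D+y'$ with $y'$ in a compact subset of $(0,3+\kappa)$.

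\begin{propo}\label{p.RWlow}
If $t<T$, then $\dRW(t)\to1$. If $t\in(T,T+\kappa)$, then $\dRW(t)\geq1-e^{-\eta|J|}-o(1)$.
\end{propo}

\begin{proof}
Let $A,B\subset V$ satisfy $|A||B|=o(n)$. In equilibrium, whp no particle from $A$ is in $B$. By independence,
\begin{equation}\label{e.AB}
\dRW(t)\geq1-\exp\Big(-\sum_{x\in A}p_t(x,B)\Big)-o(1).
\end{equation}
In both cases we take $A=U$, which has size $O(2^{(60-\theta)m})$.

First let $t=T-a$ with $a\in(0,1)$. Let $B$ be the union of all ramp layers of type $P$ with height at most $3-a/4$. Then $|B|=O(2^{(40+\theta-5a/4)m})$. Consider a jump from $u$ to $g_1$ at a time in $D+[9-a/2,\,9-a/4]$. By Lemma~\ref{l.speed}, whp the particle has been in $U$ since time $0$. Also whp it takes a leak next, within time $o(1)$, and then stays in that branch and ends in $B$. By the flux formula, the sum in (\ref{e.AB}) is at least $(1-o(1))\rho a/4\to\infty$.

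For $t\in(T,T+\kappa)$, take $B=W$, which has size $O(2^{31m})$. The total rate of the gate edges at each gate vertex is $R(1+O(\ell^{-2}))$. So a particle at $g_1$ goes straight through the gate to $w$ with probability
\begin{equation}\label{e.straight}
(1-o(1))\,\ell^{-2(\ell-1)}\rho/R=(1-o(1))\,\eta/\rho ,
\end{equation}
and whp this takes time $o(1)$. Consider the jumps from $u$ to $g_1$ at times in $D+J$, and use Lemma~\ref{l.speed} as before. The sum in (\ref{e.AB}) is at least $(1-o(1))\eta|J|$.
\end{proof}

\subsection{The upper bound}

\begin{propo}\label{p.RWup}
For $t\in(T,T+1)$, we have $\dRW(t)^2\leq C\eta+o(1)$, with an absolute constant $C$. If $t>T+\kappa$, then $\dRW(t)\to0$.
\end{propo}

\begin{proof}
Let $\Phi(z)=\min(|z|,nz^2)$. By (\ref{e.Hell}), $\dRW(t)^2\leq\sum_{x,y}\Phi(p_t(x,y)-1/n)$. Note that $\Phi(z+z')\leq4\Phi(z)+4\Phi(z')$. So we may split the kernel into boundedly many pieces, and bound either $\sum|z|$ or $n\sum z^2$ for each. Write $p_t=k_t+a_t$, where $k_t$ comes from the stragglers and $a_t$ from the paths that visit $H$.

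\medskip\noindent{\bf The stragglers.} Split $k_t$ according to Proposition~\ref{p.kinds}. The negligible part and kind (C) have total mass at most $2\eta t+o(1)$, which improves to $o(1)$ if $t>T+\kappa$.

The kernel $k_t$ is constant on each product of two classes. On the pairs of kind (A) we therefore have $k_t\leq2^{m-107m}$, so
$$n\sum k_t^2\leq n\,2^{2m-107m}\to0 .$$
On the pairs of kind (B), $k_t$ is also unchanged when the branches $P_j$ are permuted. There we have $k_t\leq m^22^{-(100+5\eps)m}$, so
$$n\sum k_t^2\leq n\,m^42^{-(100+5\eps)m}\to0 .$$

\noindent{\bf Paths through the hub.} Let $q(s)=(n/N)\,\P_H(X_s=H)$ for $s\geq0$, and $q(s)=0$ for $s<0$. Let $\tau_x,\tau_y,\tau_*$ be independent copies of $\tau$, started from $x$, from $y$, and from a uniform vertex. Decompose at the first visit to $H$, reverse time, and decompose again. This gives
$$n\,a_t(x,y)=\E\, q(t-\tau_x-\tau_y).$$

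By the spectral theorem, $q$ is non-increasing and at least $1$ on $[0,\infty)$. By stationarity, for $s\geq0$,
$$1=\E\,q(s-\tau_*)\geq q(s)\,\P(\tau_*\leq s).$$
Since $\P(\tau_*=0)\geq1/2$, we get $|q(s)-1|\leq2\P(\tau_*>s)$ for all real $s$. Hence
$$|a_t(x,y)-1/n|\leq\frac2n\,\P(\tau_x+\tau_y+\tau_*>t).$$

On the last event, either two of the three times exceed $t/20$, or one of them exceeds $0.9t$. The first possibility gives a piece with $\sum|z|\leq6S(t/20)^2/n$. For the second, reversibility gives $\sum_x\P(\tau_x>s)^2=S(2s)$, and then Cauchy--Schwarz gives $S(s)^2/n\leq S(2s)$. So this piece has $n\sum z^2=O(S(1.8t))$. Both bounds tend to $0$, by (\ref{e.S}).
\end{proof}

\section{Mixing of the interchange process}\label{s.IP}

\subsection{The lower bound}

\begin{propo}\label{p.IPlow}
Let $t\in(T,T+\kappa)$, let $J$ be as in (\ref{e.J}), and assume that $\ell\eta$ is constant or tends to infinity. Then $\dIP(t)\geq1-e^{-\ell\eta|J|/2}-o(1)$.
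\end{propo}

\begin{proof}
Let $P_j^-$ and $P_j^+$ be the unions of the ramp layers of $P_j$ of height at most $3+\kappa$ and at most $9$. Let $\mathcal A$ be the event that, for some $j$,
\begin{center}
a card from $U$ is in $P_j^-$,\quad and\quad a card from $P_j^+$ is in $W$.
\end{center}
For a uniform permutation, the probability of $\mathcal A$ is at most
$$\frac{M\,|U|\,|P_1^-|\,|P_1^+|\,|W|}{n(n-1)}=O\Big(2^{(\theta+(60-\theta)+(40+5\kappa)+70+(30+5\kappa-\theta)-200)m}\Big)=O(2^{-10\kappa m}).$$

We now produce $\mathcal A$ at time $t$. Cut $D+J$ into intervals of length $\Delta=m^{-6/5}$, discarding the remainder. An interval is a {\bf success} if the following happen within it, for some $i$ and $j$.
\begin{itemize}
\item The first ring of $ug_1$ occurs in the first half of the interval.
\item After that, the next ring at $g_1$ is $g_1g_2$, the next ring at $g_2$ is $g_2g_3$, and so on until $g_i$ is reached.
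\item The next ring at $g_i$ is the leak $g_ip_j$.
\item After that, the forward rings resume from $g_i$ in the same way, ending with $g_\ell w$.
\item No other ring in the interval touches $u$, $w$ or $p_j$.
\end{itemize}
A success carries the card at $u$ to $p_j$, and the card at $p_j$ to $w$.

The first item has probability $(1-o(1))\rho\Delta/2$. The prescribed sequence of rings has the probability (\ref{e.straight}) for each $i$, since the extra leak costs only a factor $1-o(1)$. These $\ell$ events are disjoint. Given the sequence, its $\ell+1$ waiting times have total mean $O(\ell/R)=o(\Delta)$. The conditioning only removes other rings, so the last item fails with conditional probability $O(m\Delta)=o(1)$. Altogether, the number of successes is binomial, with mean $(1-o(1))\ell\eta|J|/2$ and success probability tending to $0$.

Condition on a success in a given interval, and on its index $j$. The rings and refreshments outside the interval keep their law. Follow the two cards backwards from $u$ and $p_j$, and forwards from $p_j$ and $w$. Each of these four paths is a copy of $X$. By Lemma~\ref{l.speed} and (\ref{e.J}), whp they end in $U$, $P_j^+$, $P_j^-$ and $W$, respectively, and then $\mathcal A$ occurs.

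So the expected number of successes that fail to produce $\mathcal A$ is $o(\ell\eta)$. If $\ell\eta$ is constant, the claim follows from the Poisson approximation. If $\ell\eta\to\infty$, it follows from the law of large numbers and Markov's inequality.
\end{proof}

\subsection{The upper bound}

\begin{propo}\label{p.IPup}
For $t\in(T,T+1)$, we have $\dIP(t)\leq2(\ell+1)\eta t+o(1)$. If $t>T+\kappa$, then $\dIP(t)\to0$.
\end{propo}

Let $\cG$ be the $\sigma$-algebra generated by all rings between classes and all refreshments of classes other than $H$. It determines the stragglers and their final positions. These form a partial matching $\cM$ of $V$ with itself. Let $\nu_\cM$ be the uniform measure on the permutations that extend $\cM$. We first show that the other cards are mixed. Then we show that $\cM$ is hidden in a uniform permutation, unless a direct crossing or a relay has occurred.

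\begin{lemma}\label{l.rest}
$\E\,\big\|\mathrm{Law}(\sigma_t\mid\cG)-\nu_\cM\big\|\to0$.
\end{lemma}

\begin{proof}
Condition on $\cG$, and let $B\supset H$ be the set of starting points of the non-stragglers. For distinct $x,x'\in B$, let $\pi(x,x')$ be the conditional probability that these two cards are never in $H$ together during $[0,t]$. If they are, we can exchange them in the first refreshment of $H$ that involves both. This preserves the conditional law, and replaces $\sigma_t$ by $\sigma_t\circ(x\,x')$. So the conditional laws of these two permutations are within distance $\pi(x,x')$.

List $B$ with the vertices of $H$ first. A uniform permutation $\xi$ of $B$ is a product of transpositions $(x_i\,x_i')$, where $x_i'$ is uniform among $x_1,\dots,x_i$, independently for different $i$. Moreover, $\sigma_t\circ\xi$ has law $\nu_\cM$. Right multiplication preserves distances, and $\pi$ vanishes on pairs in $H$. By the triangle inequality,
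$$\big\|\mathrm{Law}(\sigma_t\mid\cG)-\nu_\cM\big\|\leq\frac1N\,\E[\,Y\mid\cG\,],$$
where $Y$ counts the ordered pairs of non-stragglers that are never in $H$ together.

Let $Y_1$ be $n-N$ plus the number of rings between $H$ and its complement. It is $\cG$-measurable, it bounds the number of cards that are ever outside $H$, and whp $Y_1\leq2^{77m}$.

Let $Y_2$ count the cards that stay outside $H$ for a time interval of length $t/50$. Such an interval contains one of the $100$ intervals of a grid of mesh $t/100$. So $\E Y_2\leq100\cdot2^m$, by (\ref{e.S}).

Let $Y_3$ count the cards that leave $H$ at least $20$ times. A card leaves $H$ at rate at most $2^{-24m}$, so $\E Y_3\leq n(t\,2^{-24m})^{20}$.

Take a pair counted by $Y$. Each of its cards visits $H$, so each is also outside $H$ at some time. Their stays outside $H$ cover $[0,t]$. If neither card is counted by $Y_2$, there are at least $50$ such stays, and then one of the cards is counted by $Y_3$. Hence $Y\leq2Y_1Y_2+2nY_3$. This gives $\E[Y;\,Y_1\leq2^{77m}]=o(N)$, and the lemma follows.
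\end{proof}

Call a straggler of kind (B) {\bf thin} if its layers satisfy $|I||I'|\leq2^{101m}$. Call $\cM$ {\bf good} if:
\begin{itemize}
\item it has at most $2^{2m}$ stragglers, all of kind (A) or (B);
\item at most $m^3$ of them are of kind (B);
\item no two thin stragglers have an end in the same branch $P_j$.
\end{itemize}

\begin{lemma}\label{l.good}
$\P(\cM\text{ is not good})\leq2(\ell+1)\eta t+o(1)$. If $t>T+\kappa$, this probability tends to $0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{p.kinds} and Markov's inequality, the first two conditions fail with probability at most $2\eta t+o(1)$, and $o(1)$ if $t>T+\kappa$. We may also assume that every straggler satisfies Lemma~\ref{l.timing}(b). Finally, we may assume that no root $p_j$ takes part in two leak rings during $[0,t]$, since this has probability $O(m^4/M)$.

Suppose that two thin stragglers have an end in $P_j$. Then they are the two cards swapped by the only leak ring at $p_j$, say of $g_ip_j$ at time $s$. The first one started in $U$ or $W$, and is at $g_i$ just before $s$. The second one is at $g_i$ just after $s$, and ends in $U$ or $W$.

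These two branches cannot both be $W$. Otherwise Lemma~\ref{l.timing}(b) would give $s,\,t-s\leq D+3+\kappa+\eps+o(1)$, contradicting $t>T$.

They cannot both be $U$ either. For a thin straggler between $U$ and $P_j$, let $y$ and $y'$ be the heights of its ends in $U$ and in $P_j$. Then $76-\theta+y+5y'\leq101$ and $y+y'\geq12$, so $y'\leq3.3$. Applying Lemma~\ref{l.timing}(b) to the two ends in $P_j$ gives $s,\,t-s\leq D+3.3+\eps+o(1)$, again a contradiction.

So one branch is $U$ and the other is $W$: the ring is a relay. Given a ring at time $s$, the backward path from $g_i$ and the forward path from $g_i$ are independent copies of $X$. By Lemma~\ref{l.gate} and (\ref{e.eta}), the expected number of relays is at most
$$2\sum_{i=1}^{\ell}Rt\cdot\frac\rho R\,\ell^{-2(i-1)}\cdot\frac\rho R\,\ell^{-2(\ell-i)}=2\ell\eta t .$$
If $t>T+\kappa$, there is no relay at all under our assumptions. Indeed, Lemma~\ref{l.timing}(b) would make the heights of its ends in $U$ and $W$ add up to more than $12+\kappa$.
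\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.IPup}]
By Lemmas~\ref{l.rest} and~\ref{l.good}, it suffices to show that the average of $\nu_\cM$ over good $\cM$ is at distance $o(1)$ from uniform. (If being good has probability zero, there is nothing to prove.)

We use a standard size-biasing estimate. Let $\cM'$ be a partial matching. Let $A$ and $B$ be sets that avoid its domain and its range, respectively, and let $(x,y)$ be uniform in $A\times B$. Then
\begin{equation}\label{e.plant}
\big\|\E\,\nu_{\cM'\cup\{(x,y)\}}-\nu_{\cM'}\big\|\leq\sqrt{\frac{n}{|A||B|}}\,.
\end{equation}
Indeed, the first measure has density $Z/\E Z$ with respect to the second, where $Z=|\sigma(A)\cap B|$. Under $\nu_{\cM'}$ this variable is hypergeometric, so $\Var Z\leq\E Z$, and $\E Z\geq|A||B|/n$.

Because of the first and last refreshments, $\cM$ is uniformly distributed given the starting and final classes of its stragglers. We delete the stragglers that are not thin, one at a time, using (\ref{e.plant}). Ramp layers have at least $2^{25m}$ vertices, so at every step at least half of each layer is unused by the other stragglers. A straggler of kind (A) costs $O(2^{-7m/2})$, and a straggler of kind (B) that is not thin costs $O(2^{-m/2})$. The total cost is
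$$O\big(2^{2m-7m/2}+m^32^{-m/2}\big)=o(1).$$

Only thin stragglers remain. Both the law of $\cM$ and the property of being good are invariant under permutations of the branches $P_j$. Condition on the starting and final classes of the thin stragglers, except for the indices $j$. Their endpoints are then uniform among all choices with distinct vertices and distinct indices.

Delete them one at a time as well. Given the others, the end of type $P$ is uniform in the union of the corresponding layers of the unused branches, and there are at least $M/2$ of these. So (\ref{e.plant}) applies with $|A||B|\geq M|I||I'|/4\geq2^{(100+5\eps)m}/4$. The total cost is $O(m^32^{-5\eps m/2})=o(1)$. What is left is the uniform measure.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Since $n\sim2^{100m}$, Lemma~\ref{l.linger}(c) gives $\trel=O(1/\log n)$. Both mixing times are of order one. They are at most $T+1$ by Propositions~\ref{p.RWup} and~\ref{p.IPup}, and at least $D$ because whp the card or particle from $u$ is still in $U$ at that time. Below we use Propositions~\ref{p.RWlow}, \ref{p.RWup}, \ref{p.IPlow} and~\ref{p.IPup}, together with monotonicity in $t$. Let $b>0$ be a small constant.

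i) Take $\eta=\ell^{-1/2}$. Since $\eta\to0$, independent particles have cutoff at time $T$. Since $\ell\eta\to\infty$, the interchange process has cutoff at time $T+\kappa$.

ii) Take $\eta=b/\ell$. Independent particles again have cutoff at time $T$. For every $t\in(T,T+\kappa)$,
$$0<\liminf\dIP(t)\leq\limsup\dIP(t)\leq2b(T+1)\leq1/2 ,$$
so the interchange process has no cutoff.

iii) Take $\eta=b$. The interchange process has cutoff at time $T+\kappa$, as in i). For every $t\in(T,T+\kappa)$,
$$0<\liminf\dRW(t)\leq\limsup\dRW(t)\leq\sqrt{Cb}\leq1/2 ,$$
so independent particles have no cutoff.
\end{proof}

\end{document}
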